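\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}[1]{\langle #1\rangle}
\newcommand{\tno}[1]{|\!|\!| #1 |\!|\!|}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the Weyl law for interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Robbiano's theorems on interior transmission eigenvalues: the upper bound and the trace formula for a complex refraction index, and the Weyl law for a positive one. The proof rests on one $L^2$ estimate and on testing the resolvent on plane waves. It needs no regularity theory and no pseudo-differential calculus, and it applies to a continuous index in a $C^2$ domain.
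\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the number of interior transmission eigenvalues in a large disc. Consider a bounded open set $\Omega\subset\R^d$ and a complex function $n$ on $\overline\Omega$, the refraction index. A number $k\neq0$ is an interior transmission eigenvalue when the problem
\begin{equation}\label{ite}
\Delta w+k^2nw=0,\qquad \Delta v+k^2v=0\quad\text{in }\Omega,\qquad w-v\in H^2_0(\Omega),
\end{equation}
has a nonzero solution in $L^2(\Omega)\oplus L^2(\Omega)$. For an absorbing medium the index has the form $n_1(x)+in_2(x)/k$, with $n_1,n_2$ real. Following Sylvester~\cite{Sy}, we set $u=w-v$ and rename $k^2v$ as $v$. This gives the triangular system
\begin{equation}\label{tri}
-\frac1n\Delta u-\frac{n-1}{n}\,v=k^2u,\qquad -\Delta v=k^2v,\qquad u\in H^2_0(\Omega),\quad v\in L^2(\Omega).
\end{equation}
The problem is not self-adjoint, and its resolvent is not compact on $L^2\oplus L^2$. For its role in scattering theory, see the survey of Cakoni and Vogelius~\cite{CV}.

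Sylvester~\cite{Sy} proved that the eigenvalues are discrete under a coercivity condition on $n-1$ near the boundary. Kirsch~\cite{Ki} gave a more elementary proof, through an inf--sup condition on $H^2_0\times L^2$. Upper bounds for the counting function are due to Robbiano~\cite{Ro13} and to Dimassi and Petkov~\cite{DP}.

The Weyl law was proved by Faierman~\cite{Fa} when $n\ne1$ in all of $\overline\Omega$, and by Robbiano~\cite{Ro16} when $n\neq1$ on $\partial\Omega$ only. Robbiano's proof uses the higher order estimates of~\cite{Ro13}, the semi-classical calculus, and Agmon's bounds for kernels~\cite{Ag}. For smooth positive $n$, Petkov and Vodev~\cite{PV} obtained a remainder estimate from a parametrix of the Dirichlet-to-Neumann map. Nguyen and Nguyen~\cite{NN} treated continuous anisotropic coefficients by an $L^p$ regularity theory, under a complementing condition which \eqref{ite} does not satisfy. Fornerod and Nguyen~\cite{FN} then covered \eqref{ite} for positive $n\in C^1$ in a $C^3$ domain.

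Theorems~\ref{th1} and~\ref{th2} below contain the two main theorems of~\cite{Ro16}. Two observations make the proof short.
\begin{itemize}
\item The operator in \eqref{tri}, shifted by a suitable constant, is an isomorphism from $H^2_0\oplus L^2$ onto $L^2\oplus H^{-2}$. The first space is included in the second, and this inclusion already has the singular values of an operator of order $-2$. So the sharp upper bound and the trace class property need no gain of regularity.
\item After conjugation by a plane wave, the resolvent converges strongly to multiplication by its symbol. It suffices to check this on $C_0^\infty(\Omega)$, where the boundary plays no role. Strong convergence passes to products, and this gives the trace.
\end{itemize}
Theorem~\ref{th3} is a complement on absorbing media. It is not used for the other two.

Several ingredients are borrowed. The space $H^2_0\oplus L^2$ and the inf--sup formulation are those of Kirsch~\cite{Ki}. The scaling, the product of resolvents over the roots of unity and the Tauberian step follow Robbiano~\cite{Ro16} and Agmon~\cite{Ag}. Our one estimate is proved by the classical freezing of coefficients~\cite{AV} and a Wiener--Hopf factorization~\cite{Es}. Schatten classes were applied to transmission eigenvalues by Hitrik, Krupchyk, Ola and P\"aiv\"arinta~\cite{HKOP}. Computing a trace on plane waves is familiar from Szeg\H{o}'s limit theorem~\cite{GSz}.

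\section{Notations and background}\label{notations}

Throughout, $\Omega\subset\R^d$ is bounded, open and of class $C^2$. We consider the operator
\begin{equation}\label{defA}
A=\begin{pmatrix}-a\Delta+q_1&-V\\0&-\Delta+q_2\end{pmatrix},\qquad a=1/n,
\end{equation}
whose complex coefficients satisfy
\begin{equation}\label{hyp}
n,V\in C(\overline\Omega),\qquad q_1,q_2\in L^\infty(\Omega),\qquad n\neq0\text{ on }\overline\Omega,\qquad V\neq0\text{ on }\partial\Omega.
\end{equation}
Its domain in $L^2\oplus L^2$ is $H^2_0(\Omega)\oplus\{v\in L^2(\Omega):\Delta v\in L^2(\Omega)\}$. We write $\lambda_j$ for its eigenvalues, repeated according to algebraic multiplicity, and we set
\[
N(t)=\#\{j:\ |\lambda_j|\le t^2\},\qquad \Gamma=[0,\infty)\cup\{s\,a(x):\ s\ge0,\ x\in\overline\Omega\}.
\]
The set $\Gamma$ is a closed cone.

Both operators studied in~\cite{Ro16} are of this type. The first, $B_z$, has $V=(n-1)/n$ and $q_1=q_2=-z$. It satisfies \eqref{hyp} when $n\ne1$ on $\partial\Omega$, and \eqref{tri} is the eigenvalue problem for $B_0$. The second, used for absorbing media, is
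\begin{equation}\label{Bhat}
\hat B_k=B_0-k^2+F(k),\qquad F(k)(u,v)=\Big(-i\frac{n_2}{n_1}\big(ku+k^{-1}v\big),\,0\Big),
\end{equation}
where $B_0$ is formed with $n=n_1$. Here $V=(n_1-1+in_2/k)/n_1$. So \eqref{hyp} holds when $n_1\neq1$ on $\partial\Omega$ and $|k|$ is large, which is the setting of~\cite{Ro16}.

\medskip\noindent\textbf{Spaces.}
Let $0<h\le1$ and $H=L^2(\Omega)$. Functions are extended by zero outside $\Omega$. Let $E=H^2_0(\Omega)$, with the norm $\|u\|_E=\|(1-h^2\Delta)u\|_H$. By Plancherel's formula, this norm dominates $\|(h\partial)^\gamma u\|_H$ for $|\gamma|\le2$. Let $E^*=H^{-2}(\Omega)$ be the antidual of $E$, and set
\[
X=E\oplus H\ \subset\ H\oplus H\ \subset\ Y=H\oplus E^*.
\]
The inclusion $\iota:E\to H$ and its dual $\iota^*:H\to E^*$ have norm at most $1$. The inclusion of $X$ in $Y$ is $J=\iota\oplus\iota^*$. We omit $J$ in expressions such as $A-z$.

Conjugating $h^2A$ by $\diag(1,h^2)$ gives
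\[
A_h=\begin{pmatrix}-ah^2\Delta+h^2q_1&-V\\0&-h^2\Delta+h^2q_2\end{pmatrix}.
\]
This operator has eigenvalues $h^2\lambda_j$. It is bounded from $X$ to $Y$ uniformly in $h$. Constants $c,C>0$ never depend on $h$, and $\est\xi=(1+|\xi|^2)^{1/2}$.

\medskip\noindent\textbf{Schatten classes.}
We denote by $\tno T_p$ the $\ell^p$ norm of the singular values of $T$. Besides H\"older's inequality for these norms and the cyclicity of the trace, we use three classical facts \cite[Chapters 1--4]{Si}. In the first two, $z_j$ are the nonzero eigenvalues of a compact operator $T$, with algebraic multiplicity.
\begin{itemize}
\item Weyl's inequality: $\sum|z_j|^p\le\tno T_p^p$.
\item Lidskii's theorem: $\Tr T=\sum z_j$ if $\tno T_1<\infty$.
\item The Kato--Seiler--Simon inequality: on $L^2(\R^d)$, with $D=-i\nabla$ and $2\le p<\infty$,
\begin{equation}\label{KSS}
\tno{g(hD)1_\Omega}_p^p\le(2\pi h)^{-d}\,|\Omega|\int|g(\xi)|^p\,d\xi.
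\end{equation}
\end{itemize}

\section{Results}

Fix an integer $p\ge2$ with $2p>d$, and let $\omega_1,\dots,\omega_p$ be the $p$-th roots of unity.

\begin{theorem}\label{th1}
Assume \eqref{hyp} and $\Gamma\neq\C$. The spectrum of $A$ consists of isolated eigenvalues of finite multiplicity. A closed cone meeting $\Gamma$ only at $0$ contains finitely many of them, and $N(t)\le Ct^d$ for $t\geq1$.

Let $|\mu|=1$, with $\omega_l\mu\notin\Gamma$ for $l=1,\dots,p$. Then, for $z=r\mu$ and $r\to+\infty$,
\begin{equation}\label{trace}
\sum_j\frac1{\lambda_j^p-z^p}=\big(I(\mu)+o(1)\big)\,|z|^{d/2-p},
\end{equation}
where
\[
I(\mu)=(2\pi)^{-d}\int_\Omega\int_{\R^d}\Big(\frac1{a(x)^p|\xi|^{2p}-\mu^p}+\frac1{|\xi|^{2p}-\mu^p}\Big)\,d\xi\,dx.
\]
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{hyp} and $n>0$ on $\overline\Omega$. Then
\[
N(t)=\alpha t^d+o(t^d),\qquad \alpha=(2\pi)^{-d}\Vol\{|\xi|\le1\}\int_\Omega\big(n(x)^{d/2}+1\big)\,dx.
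\]
\end{theorem}

\begin{remark}
Take $A=B_z$ or $A=\hat B_k$, with $z$ or $k$ fixed and $A$ invertible. Then the $\lambda_j$ and $N(t)$ are the numbers $\mu_j$ and the counting function of~\cite{Ro16}, and we obtain Theorems~7 and~8 of that paper. Its sector condition implies $\Gamma\ne\C$, and its condition $4p>4+d$ implies $p\ge2$. The choice $A=B_0$ counts the squares of the transmission eigenvalues. As in~\cite{Ro16}, $n-1$ may vanish inside $\Omega$. We obtain no remainder estimate.
\end{remark}

For absorbing media, \cite{Ro16} counts the eigenvalues of $\hat B_k$ with $k$ fixed. One may instead count the values of $k$ for which $\hat B_k$ is not injective, that is, the eigenvalues of \eqref{ite} with index $n_1+in_2/k$. We give them their multiplicity as characteristic values of the holomorphic family $\hat B_k:X\to Y$, in the sense of Gohberg and Sigal~\cite{GS}. The asymptotics is the same.

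\begin{theorem}\label{th3}
Let $n_1,n_2\in C(\overline\Omega)$ be real, with $n_1>0$ on $\overline\Omega$ and $n_1\ne1$ on $\partial\Omega$. For $k_0>0$ large enough, the number of these $k$ with $k_0<|k|\le t$ and $\operatorname{Re}k>0$ is $\alpha t^d+o(t^d)$, where $\alpha$ is formed with $n=n_1$.
\end{theorem}

\section{Proof of Theorem \ref{th1}}

We state three lemmas, deduce the theorem, and then prove them.

\begin{lemma}\label{lemA}
For $\mu$ in a compact subset of $\C\setminus\Gamma$ and $h$ small, $A_h-\mu:X\to Y$ is invertible and $\|(A_h-\mu)^{-1}\|_{Y\to X}\le C$.
\end{lemma}

For $\rho\ge0$, define $\Pi_\rho$ on $H$ by $\Pi_\rho f=(1_{\{|hD|\ge\rho\}}f)|_\Omega$. Thus $\Pi_0$ is the identity.

\begin{lemma}\label{lemB}
We have $\tno{\Pi_\rho\iota}_p\le Ch^{-d/p}\est\rho^{d/p-2}$. In particular, $\tno J_p\le Ch^{-d/p}$.
\end{lemma}

Write $R_\mu=(A_h-\mu)^{-1}J$, an operator on $X$.

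\begin{lemma}\label{lemC}
Let $\mu$ be as in Theorem~\ref{th1}. For small $h$ the operator $T_h=R_{\omega_1\mu}\cdots R_{\omega_p\mu}$ is of trace class, and $h^d\Tr T_h\to I(\mu)$ as $h\to0$.
\end{lemma}

Let $\mu\notin\Gamma$ with $|\mu|=1$, and let $h$ be small. By Lemmas~\ref{lemA} and~\ref{lemB}, $R_\mu$ is compact and $\tno{R_\mu}_p\le Ch^{-d/p}$. Since
\[
A_h-\zeta=(A_h-\mu)\big(1-(\zeta-\mu)R_\mu\big),
\]
the spectrum is discrete, and the nonzero eigenvalues of $R_\mu$ are the numbers $(h^2\lambda_j-\mu)^{-1}$. The multiplicities agree, because the resolvent of $A_h$ on $H\oplus H$ has its range in $X$ and restricts to $R_\mu$ there. The assertion on cones follows from Lemma~\ref{lemA} with $h=|\lambda_j|^{-1/2}$. Weyl's inequality gives the upper bound:
\[
2^{-p}N(1/h)\le\sum_j|h^2\lambda_j-\mu|^{-p}\le\tno{R_\mu}_p^p\le Ch^{-d}.
\]

Now let $\mu$ be as in the second part of the theorem, and $z=\mu/h^2$. By the resolvent identity, $T_h$ is a rational function of $R_\mu$. So its nonzero eigenvalues, with multiplicity, are
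\[
\prod_{l=1}^p(h^2\lambda_j-\omega_l\mu)^{-1}=h^{-2p}(\lambda_j^p-z^p)^{-1}.
\]
By Lidskii's theorem the left side of \eqref{trace} equals $h^{2p}\Tr T_h$. Lemma~\ref{lemC} then gives \eqref{trace}.

\subsection{Proof of Lemma \ref{lemA}}

By a Neumann series, the conclusion is stable under perturbations of small norm from $X$ to $Y$. We may therefore drop the terms $h^2q_j$ and, by compactness, fix $\mu$. Multiplying the first row by $n$, we are led to
\[
L(u,v)=\big(-h^2\Delta u-b_1u-Wv,\ -h^2\Delta v-b_2v\big),
\]
with $b_1=\mu n$, $b_2=\mu$ and $W=nV$. We only use that $b_1,b_2,W$ are continuous on $\overline\Omega$, that $b_1,b_2$ take no value in $[0,\infty)$, and that $W\ne0$ on $\partial\Omega$.

For $U=(u,v)$ and $U'=(u',v')$ in $X$, put
\[
\ell(U,U')=\int_\Omega\Big((-h^2\Delta u-b_1u)\,\overline{v'}+v\,(-h^2\Delta\overline{u'}-b_2\overline{u'})-Wv\overline{v'}\Big)dx.
\]
Then $\|LU\|_Y=\sup\{|\ell(U,U')|:\|U'\|_X\le1\}$. The adjoint form $\overline{\ell(U',U)}$ has the same shape, with coefficients $(\overline{b_2},\overline{b_1},\overline W)$. So it is enough to prove, for small $h$, that
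\begin{equation}\label{apriori}
\|U\|_X\le C\|LU\|_Y,\qquad U\in X.
\end{equation}
Indeed, \eqref{apriori} shows that $L$ is injective with closed range. The same estimate for the adjoint form shows that the range is dense.

\medskip\noindent\emph{Step 1: constant coefficients.}
We prove \eqref{apriori} for constant coefficients when $\Omega$ is replaced by $\R^d$, or by $\{x_d>0\}$ with $W\ne0$. By dilation we may take $h=1$. Write $LU=(f,g)$, and note that $\big||\xi|^2-b_j\big|\ge c\est\xi^2$.

In $\R^d$, the Fourier transform gives $\|v\|_H\le C\|g\|_{E^*}$, and then $\|u\|_E\le C\|f+Wv\|_H$.

In the half-space we have $(-\Delta-b_1)u=f+Wv$. Integrate this against $(-\Delta-b_2)\overline\varphi$, with $\varphi\in E$, and use $(-\Delta-b_2)v=g$. The extensions of $u$ and $\varphi$ by zero belong to $H^2(\R^d)$, so Plancherel's formula gives
\begin{equation}\label{fourth}
\Big|\int(|\xi|^2-b_1)(|\xi|^2-b_2)\,\hat u\,\overline{\hat\varphi}\,d\xi\Big|\le C\|LU\|_Y\|\varphi\|_E.
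\end{equation}
Write $\xi=(\xi',\xi_d)$, and let $\beta_j(\xi')$ be the square root of $|\xi'|^2-b_j$ with positive real part. Then
\[
|\xi|^2-b_j=(\beta_j+i\xi_d)(\beta_j-i\xi_d).
\]
Each factor is $O(\est\xi)$, so each has modulus comparable to $\est\xi$. Define $\varphi\in H^2(\R^d)$ by
\[
\hat\varphi=\frac{\beta_1+i\xi_d}{\overline{\beta_1}+i\xi_d}\cdot\frac{\beta_2+i\xi_d}{\overline{\beta_2}+i\xi_d}\ \hat u.
\]
For fixed $\xi'$, the $j$-th quotient acts in $x_d$ as convolution with
\[
\delta_0+(\beta_j-\overline{\beta_j})\,1_{\{x_d>0\}}\,e^{-\overline{\beta_j}x_d}.
\]
Hence $\varphi$, like $u$, is supported in $\{x_d\ge0\}$. It follows that $\varphi\in E$, and $\|\varphi\|_E\le C\|u\|_E$. For this $\varphi$, the integral in \eqref{fourth} is
\[
\int|\beta_1+i\xi_d|^2\,|\beta_2+i\xi_d|^2\,|\hat u|^2\,d\xi\ \ge\ c\|u\|_E^2.
\]
Thus $\|u\|_E\le C\|LU\|_Y$. The same bound holds for $\|v\|_H$, since $v=W^{-1}\big((-\Delta-b_1)u-f\big)$.

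\medskip\noindent\emph{Step 2: small supports.}
Let $x_0\in\overline\Omega$. Choose $C^2$ coordinates $y$ centered at $x_0$, with orthogonal differential at $x_0$, in which $\Omega$ is locally $\R^d$ (if $x_0\in\Omega$) or $\{y_d>0\}$ (if $x_0\in\partial\Omega$). Then
\[
h^2\Delta_x=\sum g^{ij}(y)\,h^2\partial_i\partial_j+h\sum g^j(y)\,h\partial_j,\qquad dx=g^0(y)\,dy,
\]
with continuous coefficients, $g^{ij}(0)=\delta_{ij}$ and $g^0(0)=1$. For pairs supported near $x_0$, the $X$-norms in the two coordinate systems are equivalent uniformly in $h$. In this step we use the norm in $y$.

Let $\ell_0$ be the form of Step 1 with coefficients $b_1(x_0),b_2(x_0),W(x_0)$. Only $u$ and $u'$ are differentiated in $\ell$. Hence, for $U,U'$ supported in $\{|y|<2\delta\}$,
\[
|\ell(U,U')-\ell_0(U,U')|\le\big(\eps(\delta)+Ch\big)\|U\|_X\|U'\|_X,
\]
where $\eps(\delta)\to0$ as $\delta\to0$.

Let $U$ be supported in $\{|y|<\delta\}$. Step 1 provides $U'$ of norm $1$ with $|\ell_0(U,U')|\ge c\|U\|_X$, where $c$ does not depend on $\delta$. Multiply $U'$ by a smooth cut-off with values in $[0,1]$, equal to $1$ on $\{|y|\le\delta\}$ and supported in $\{|y|<2\delta\}$. This leaves $\ell_0(U,U')$ unchanged, and the norm of $U'$ becomes at most $1+C_\delta h$. Fix $\delta$ with $\eps(\delta)<c/4$. For small $h$ we get $|\ell(U,U')|\ge(c/2)\|U\|_X$, and so \eqref{apriori} holds for such $U$.

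\medskip\noindent\emph{Step 3: patching.}
Cover $\overline\Omega$ by finitely many neighborhoods from Step 2, and let $(\chi_i)$ be a subordinate smooth partition of unity. The commutator $[h^2\Delta,\chi_i]$ has norm $O(h)$ from $E$ to $H$. By duality it also has norm $O(h)$ from $H$ to $E^*$. Moreover, multiplication by $\chi_i$ is uniformly bounded on $Y$. Therefore
\[
\|U\|_X\le\sum_i\|\chi_iU\|_X\le C\sum_i\|L\chi_iU\|_Y\le C\|LU\|_Y+Ch\|U\|_X.
\]
This gives \eqref{apriori} for small $h$.\qed

\subsection{Proof of Lemma \ref{lemB}}

The map $1-h^2\Delta$ is an isometry from $E$ into $H$, and it commutes with extension by zero. Hence
\[
\Pi_\rho\iota=1_\Omega\,g(hD)\,1_\Omega\,(1-h^2\Delta),\qquad g(\xi)=1_{\{|\xi|\ge\rho\}}\est\xi^{-2}.
\]
Since $2p>d$, we have $\int|g|^p\le C\est\rho^{d-2p}$, and \eqref{KSS} gives the first bound. The second is the case $\rho=0$, because $\iota$ and $\iota^*$ have the same singular values.\qed

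\subsection{Proof of Lemma \ref{lemC}}

Let $G_l=(A_h-\omega_l\mu)^{-1}$ and $S=G_1JG_2\cdots JG_p:Y\to X$, so that $T_h=SJ$. The product $S$ contains $p-1$ factors $J$. With $p'=p/(p-1)$, H\"older's inequality and the first two lemmas give
\[
\tno S_{p'}\le Ch^{-d/p'}.
\]
In particular $T_h$ is of trace class. Let $S_1:H\to E$ and $S_2:E^*\to H$ be the diagonal blocks of $S$. By cyclicity,
\[
\Tr T_h=\Tr(S_1\iota)+\Tr(S_2\iota^*)=\Tr K,\qquad K=\iota S_1+S_2\iota^*:H\to H.
\]
By Lemma~\ref{lemA}, the $G_l$ are also uniformly bounded operators on $H\oplus H$. Viewed in this way, their product $G_1\cdots G_p$ has diagonal blocks $\iota S_1$ and $S_2\iota^*$. We split $\Tr K$ by means of $\Pi_\rho$.

\medskip\noindent\emph{High frequencies.}
The operator $\iota^*\Pi_\rho$ is dual to $\Pi_\rho\iota$. So cyclicity, H\"older's inequality and Lemma~\ref{lemB} give
\begin{equation}\label{high}
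h^d\,|\Tr(K\Pi_\rho)|\le2h^d\,\tno S_{p'}\tno{\Pi_\rho\iota}_p\le C\est\rho^{d/p-2}.
\end{equation}

\noindent\emph{Low frequencies.}
Let $e_\xi(x)=e^{ix\cdot\xi/h}$, an element of $H$. By Fourier inversion,
\[
(1-\Pi_\rho)f=(2\pi h)^{-d}\int_{|\xi|<\rho}(f,e_\xi)_H\,e_\xi\,d\xi.
\]
This is an integral of rank one operators, convergent in trace norm. Hence
\begin{equation}\label{low}
h^d\Tr\big(K(1-\Pi_\rho)\big)=(2\pi)^{-d}\int_{|\xi|<\rho}(Ke_\xi,e_\xi)_H\,d\xi,
\end{equation}
and the integrand is bounded uniformly in $h$ and $\xi$.

Fix $\xi$, and let $M_l$ be multiplication by the matrix
\[
\begin{pmatrix}a(x)|\xi|^2-\omega_l\mu&-V(x)\\0&|\xi|^2-\omega_l\mu\end{pmatrix}.
\]
It is invertible on $H\oplus H$, because $\omega_l\mu\notin\Gamma$. For fixed $U\in C_0^\infty(\Omega;\C^2)$, Leibniz's rule gives
\[
e_{-\xi}(A_h-\omega_l\mu)e_\xi U=M_lU+O(h)\quad\text{in }H\oplus H.
\]
Applying the uniformly bounded operator $e_{-\xi}G_le_\xi$, we find that $e_{-\xi}G_le_\xi M_lU\to U$ as $h\to0$. The functions $M_lU$ are dense in $H\oplus H$. Therefore $e_{-\xi}G_le_\xi\to M_l^{-1}$ strongly, and so
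\[
e_{-\xi}\,G_1\cdots G_p\,e_\xi\longrightarrow M_1^{-1}\cdots M_p^{-1}\quad\text{strongly on }H\oplus H.
\]
The limit is a triangular matrix with diagonal entries $(a^p|\xi|^{2p}-\mu^p)^{-1}$ and $(|\xi|^{2p}-\mu^p)^{-1}$. Testing on the constant functions $(1,0)$ and $(0,1)$, we obtain
\[
(Ke_\xi,e_\xi)_H\longrightarrow\int_\Omega\Big(\frac1{a^p|\xi|^{2p}-\mu^p}+\frac1{|\xi|^{2p}-\mu^p}\Big)dx.
\]
The right side is $O(\est\xi^{-2p})$, hence integrable in $\xi$. Now let $h\to0$ in \eqref{low}, by dominated convergence, and then let $\rho\to\infty$. Since $d/p-2<0$, the bound \eqref{high} shows that $h^d\Tr K\to I(\mu)$.\qed

\section{Proof of Theorem \ref{th2}}

We use the Tauberian theorem of Hardy, Littlewood and Karamata \cite[Theorem 14.5]{Ag}. Let $\sigma$ be nondecreasing, $0<\theta<1$ and $\gamma\ge0$. If
\[
\int_0^\infty\frac{d\sigma(r)}{r+s}=(\gamma+o(1))\,s^{\theta-1}\quad\text{as }s\to+\infty,
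\]
then $\sigma(r)=\big(\gamma\,\frac{\sin\pi\theta}{\pi\theta}+o(1)\big)r^\theta$ as $r\to+\infty$.

Take $\theta=d/(2p)$ and $\sigma(r)=\#\{j:|\lambda_j|^p\le r\}$. Here $\Gamma=[0,\infty)$, so Theorem~\ref{th1} applies with $\mu=e^{i\pi/p}$. With $z^p=-s$ it gives
\[
\sum_j\frac1{\lambda_j^p+s}=(I(\mu)+o(1))\,s^{\theta-1}.
\]
The subsets $\{a^p|\xi|^{2p}\le r\}$ and $\{|\xi|^{2p}\le r\}$ of $\Omega\times\R^d$ have volumes whose sum is $(2\pi)^d\alpha r^\theta$. Hence
\[
I(\mu)=\alpha\int_0^\infty\frac{\theta r^{\theta-1}}{r+1}\,dr=\alpha\,\frac{\pi\theta}{\sin\pi\theta}.
\]

It remains to replace $\lambda_j$ by $|\lambda_j|$. Let $0<\eps<1$. By the assertion on cones in Theorem~\ref{th1}, all but finitely many $j$ satisfy $\big|\lambda_j^p-|\lambda_j|^p\big|\le\eps|\lambda_j|^p$. For these $j$ we have $\operatorname{Re}\lambda_j^p\ge0$, so $|\lambda_j^p+s|\ge|\lambda_j|^p$ and
\[
\Big|\frac1{\lambda_j^p+s}-\frac1{|\lambda_j|^p+s}\Big|\le\frac\eps{|\lambda_j|^p+s}.
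\]
The other indices contribute $O_\eps(1/s)$. The bound $N(t)\le Ct^d$ gives $\sum_j(|\lambda_j|^p+s)^{-1}=O(s^{\theta-1})$. As $\eps$ is arbitrary,
\[
\int_0^\infty\frac{d\sigma(r)}{r+s}=\sum_j\frac1{|\lambda_j|^p+s}=(I(\mu)+o(1))\,s^{\theta-1}.
\]
The Tauberian theorem yields $N(t)=\sigma(t^{2p})=\alpha t^d+o(t^d)$.\qed

\section{Proof of Theorem \ref{th3}}

We compare with the case $n_2=0$ by counting zeros of determinants. This is a standard method for non-self-adjoint operators (see~\cite{Sj}), and the dyadic summation at the end is as in~\cite{PV}. We use two classical results.
\begin{itemize}
\item[(a)] For $\tno G_p<\infty$, the regularized determinant satisfies $|\det_p(1-G)|\le\exp(C_p\tno G_p^p)$. Where $1-G$ is invertible,
\[
d\log{\det}_p(1-G)=-\Tr\big((1-G)^{-1}G^{p-1}\,dG\big).
\]
If $G$ is holomorphic on a connected open set and $1-G$ is invertible at some point, then $\det_p(1-G)$ is holomorphic. Its zeros are the characteristic values of $1-G$, with the same multiplicities. These multiplicities are unchanged by invertible holomorphic factors. See \cite[Chapter 9]{Si} and~\cite{GS}.
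\item[(b)] A family of subharmonic functions on a connected open set, uniformly bounded above and all vanishing at one fixed point, is relatively compact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}.
\end{itemize}

Let $A=B_0$ with $n=n_1$, and let $\kappa=hk$ lie in $O=\{1/4<|\kappa|<2\}$. The scaling of Section~\ref{notations} turns $h^2\hat B_k$ into $A_h-\kappa^2+hF(\kappa)$, and $F(\kappa):X\to Y$ is uniformly bounded. For $0\le s\le1$ and small $h$, Lemma~\ref{lemA} shows that $P_s=A_h+1+shF(\kappa)$ has a uniformly bounded inverse. We have
\begin{equation}\label{factor}
A_h-\kappa^2+shF(\kappa)=P_s(1-G_s),\qquad G_s=(\kappa^2+1)P_s^{-1}J.
\end{equation}
Moreover $\tno{G_s}_p\le Ch^{-d/p}$ and $\partial_sG_s=-hP_s^{-1}FG_s$.

By (a), the functions
\[
\phi_{h,s}(\kappa)=h^d\log|{\det}_p(1-G_s)|
\]
are subharmonic in $O$ and uniformly bounded above. They vanish at $\kappa=\pm i$, where $G_s=0$. In particular, the transmission eigenvalues of large modulus are isolated, have finite multiplicity, and are not purely imaginary.

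Fix a non-real $\kappa\in O$. Then $\kappa^2\notin\Gamma$, so by \eqref{factor} and Lemma~\ref{lemA}, $(1-G_s)^{-1}$ is uniformly bounded for small $h$. By (a), $|\partial_s\phi_{h,s}(\kappa)|\le Ch^{d+1}\tno{G_s}_p^p\le Ch$. Thus $\phi_{h,1}-\phi_{h,0}\to0$ almost everywhere. By (b), the convergence also holds in $L^1_{\rm loc}(O)$.

The measure $\nu_{h,s}=(2\pi)^{-1}\Delta\phi_{h,s}$ is $h^d$ times the counting measure of the zeros. We have shown that $\nu_{h,1}-\nu_{h,0}\to0$ in distributions. For $s=0$ the zeros are the points $\pm h\sqrt{\lambda_j}$ in $O$. So Theorem~\ref{th2} gives, for $1/4<r<r'<2$,
\[
\nu_{h,0}\{r<|\kappa|\le r'\}\longrightarrow2\alpha(r'^d-r^d).
\]
The measures are positive. Bounding the indicator of an annulus above and below by smooth functions, we get the same limit for $\nu_{h,1}$.

Hence there are $(2\alpha(1-2^{-d})+o(1))t^d$ transmission eigenvalues with $t/2<|k|\le t$. Summing over dyadic annuli gives $2\alpha t^d+o(t^d)$ of them with $k_0<|k|\le t$. Finally, complex conjugation turns $\hat B_k$ into $\hat B_{-\overline k}$, so half of them have positive real part.\qed

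\end{document}
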